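\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Nb}{\overline{\mathcal{N}}}

\begin{document}

\title{Optimal bound on entanglement distribution in arbitrary dimensions
using convex-roof extended negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest average convex-roof extended negativity that local
operations and classical communication can distribute through two links of
given entanglement, for arbitrary mixed states of any finite dimension.
If the unnormalized values $x$ and $y$ of the links lie between the same two
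integers $m$ and $m+1$, the optimum is $m+(x-m)(y-m)$; otherwise it is
$\min\{x,y\}$. We also find the exact optimum for every pair of pure links,
and a bound of the same form for entanglement dynamics under any one-sided
channel. The known product bounds for qubits and for isotropic states follow
as special cases.
\end{abstract}

\maketitle

Entanglement between distant parties is usually assembled from shorter links.
In the simplest case of {\em remote entanglement distribution} (RED), a
supplier shares one state with Alice and another with Bob, and the three use
local operations and classical communication (LOCC) to entangle Alice with
Bob. One would like to know how much entanglement can be delivered, given how
much each link contains. A companion question concerns {\em dynamics}: how
much entanglement survives when one half of a state passes through a noisy
channel?

For qubits, both questions are answered by product bounds~\cite{GS,KDTKAB} on
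the concurrence~\cite{Wootters}. These bounds extend to qudits in terms of
G-concurrence~\cite{Gour,TDB}, for which optimal measurements on pure links
are also known~\cite{Meng,AKAZ}. However, G-concurrence vanishes on every
pure state without full Schmidt rank, and so leaves much of the distributed
entanglement unconstrained.

The {\em convex-roof extended negativity} (CREN)~\cite{LCOK} vanishes only on
separable states. Lee, Kim and Sanders~\cite{LKS} proved a product bound on
CREN for two isotropic links and the generalized Bell measurement, and
equivalently for an isotropic state under a depolarizing channel. For pure
links, Kim and Lee~\cite{KL} gave lower bounds, and Starke {\em et
al.}~\cite{SBCM} gave upper bounds for the Bell measurement. Fixing the
measurement is a real restriction: other measurements can distribute more
negativity even from isotropic links~\cite{Lee}, and in general the end
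parties can gain by acting before the supplier~\cite{GSp}.

Here we remove the restrictions on the states and on the protocol, and obtain
the best possible bound on RED in terms of the CREN of the links. We first
solve the problem exactly for pure links, and then identify the best pure
links with given CREN. The resulting bound is governed by a binary operation
that is the product for weakly entangled links and the minimum for links of
very different strength. The same operation bounds the dynamics of
entanglement under an arbitrary channel.

All systems are finite dimensional. We identify a bipartite vector
$\sum_{i,j}X_{ij}\ket{ij}$, normalized or not, with the matrix $X$, and put
\begin{equation}
\N(X):=\|X\|_1^2-\|X\|_2^2=2\|{\wedge^2}X\|_1 .
\label{eq:pure}
\end{equation}
Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms,
and ${\wedge^2}X$ is the restriction of $X\otimes X$ to the antisymmetric
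subspace. For a positive operator $\rho$, let $\N(\rho)$ be the minimum of
$\sum_\alpha\N(X_\alpha)$ over all decompositions of $\rho$ into unnormalized
vectors $X_\alpha$. This function is homogeneous and subadditive, and does
not increase on average under LOCC~\cite{LCOK}. The normalized CREN of
Ref.~\cite{LKS} on $d\otimes d'$ systems, $d'\ge d$, is $\N_c=\N/(d-1)$. For
two qubits both equal the concurrence.

In RED the initial state is $\rho_{12}\otimes\rho_{34}$, where Alice holds 1,
the supplier holds 23, and Bob holds 4. If a protocol leaves Alice and Bob
with $\sigma_{14}^j$ with probability $Q_j$, we write
\begin{equation}
\Nb:=\sum_jQ_j\N(\sigma_{14}^j),
\end{equation}
and we abbreviate $x=\N(\rho_{12})$ and $y=\N(\rho_{34})$. Let $\Phi_d$ be
the projector onto $\sum_{i=1}^d\ket{ii}/\sqrt d$. The isotropic state
$\rho_F=F\Phi_d+(1-F)(I-\Phi_d)/(d^2-1)$ has
$\N(\rho_F)=\max\{dF-1,0\}$~\cite{LCOK}. The earlier upper bounds then read
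as follows.

\begin{Prop}[\cite{GS,LKS}]\label{Prop:LKS}
The inequality
\begin{equation}
\Nb\le\frac{xy}{d-1}
\label{eq:LKS}
\end{equation}
holds for $d=2$ with arbitrary two-qubit links and arbitrary LOCC, and for
every $d$ with isotropic two-qudit links and the generalized Bell
measurement.
\end{Prop}

\begin{Prop}[\cite{SBCM}]\label{Prop:SBCM}
For pure links and the generalized Bell measurement in their Schmidt bases,
$\Nb\le\min\{x,y,xy\}$.
\end{Prop}

Our bound is $\Nb\le x\star y$, where
\begin{equation}
x\star y:=m+(x-m)(y-m)
\label{eq:star}
\end{equation}
if $x,y\in[m,m+1]$ for an integer $m\ge0$, and $x\star y:=\min\{x,y\}$
otherwise. With $[t]:=\min\{1,\max\{0,t\}\}$, this can be written as
\begin{equation}
x\star y=\sum_{l=0}^\infty[x-l]\,[y-l].
\label{eq:starsum}
\end{equation}
The slope in $x$ on $(l,l+1)$ is $[y-l]$, so $x\star y$ is nondecreasing and
concave in each variable. Moreover, $x\star y\le\min\{x,y,xy\}$, and $\star$
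is associative because $[(x\star y)-l]=[x-l][y-l]$.

We prove the upper bounds for all {\em separable} protocols, meaning
trace-preserving instruments whose Kraus operators are tensor products over
the parties. These include LOCC with any number of rounds. By subadditivity,
$\Nb$ can only grow if the supplier's final system is measured in a basis and
the complete Kraus label is announced. We may thus assume that the Kraus
operators are
\begin{equation}
E_\alpha=K_\alpha\otimes\bra{\mu_\alpha}\otimes L_\alpha,\qquad
\sum_\alpha E_\alpha^\dagger E_\alpha=I .
\label{eq:Kraus}
\end{equation}
For a fixed protocol, $\Nb$ is convex in the initial state.

We begin with pure links $\sum_ia_i\ket{ii}$ and $\sum_jb_j\ket{jj}$. Here
$a$ and $b$ are nonnegative unit vectors, padded with zeros to a common
length $d$, so that $x=(\sum_ia_i)^2-1$ and $y=(\sum_jb_j)^2-1$. Define
\begin{equation}
T(a,b):=\max_P\Big(\sum_{i,j}a_ib_j\sqrt{P_{ij}}\Big)^2 ,
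\label{eq:T}
\end{equation}
where $P$ runs over the $d\times d$ doubly stochastic matrices.

The maximum is unchanged if the row and column sums of $P$ are only required
to be at most one, since such a matrix is dominated entrywise by a doubly
stochastic one. Maximizing $2\sum a_ib_j\sqrt{P_{ij}}$ is then a strictly
feasible concave program. Lagrange duality, with multipliers $u_i$ for the
rows and $w_j$ for the columns, gives
\begin{equation}
2\sqrt{T}=\inf_{u,w}\Big(\sum_iu_i+\sum_jw_j
+\sum_{i,j}\frac{a_i^2b_j^2}{u_i+w_j}\Big),
\label{eq:dual1}
\end{equation}
where we may take $u_i\ge0$ and $w_j>0$. Optimizing a common scale factor of
$u$ and $w$ turns this into
\begin{equation}
T=\inf_{u,w}\Big(\sum_iu_i+\sum_jw_j\Big)
\sum_{i,j}\frac{a_i^2b_j^2}{u_i+w_j}.
\label{eq:dual2}
\end{equation}
In particular, further padding with zeros does not change $T$.

The branch $\alpha$ of the protocol~(\ref{eq:Kraus}) produces the vector
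$X_\alpha=K_\alpha Z_\alpha L_\alpha^{T}$ with
$(Z_\alpha)_{ij}=a_ib_j\langle\mu_\alpha|ij\rangle$, and
$1+\Nb=\sum_\alpha\|X_\alpha\|_1^2$. We estimate this sum by splitting
$Z_\alpha$ into a row part and a column part, as is done in the
noncommutative Khintchine inequality~\cite{LPP}. Fix $u$ and $w$, let $U$ and
$W$ be the corresponding diagonal matrices, and put
\begin{equation}
c_{ij}=\frac{a_ib_j}{u_i+w_j},\qquad
(R_\alpha)_{ij}=c_{ij}\langle\mu_\alpha|ij\rangle .
\end{equation}
Then $Z_\alpha=UR_\alpha+R_\alpha W$. By H\"older's inequality,
\begin{align}
\|K_\alpha UR_\alpha L_\alpha^T\|_1^2
&\le\|K_\alpha U^{1/2}\|_2^2\,\|U^{1/2}R_\alpha L_\alpha^T\|_2^2\nonumber\\
&=\sum_{l,i}u_lu_i\,\big\|E_\alpha\ket{\xi_{li}}\big\|^2 ,
\end{align}
where $\ket{\xi_{li}}=\sum_jc_{ij}\ket{l}_1\ket{ij}_{23}\ket{j}_4$. By
Eq.~(\ref{eq:Kraus}), the sum of the right-hand side over $\alpha$ is
$\mathrm{tr}U\sum_{i,j}u_ic_{ij}^2$. The column part is treated
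symmetrically. The Minkowski and Cauchy-Schwarz inequalities now yield
\begin{align}
\sqrt{1+\Nb}
&\le\Big(\mathrm{tr}U\sum_{i,j}u_ic_{ij}^2\Big)^{\frac12}
+\Big(\mathrm{tr}W\sum_{i,j}w_jc_{ij}^2\Big)^{\frac12}\nonumber\\
&\le\Big((\mathrm{tr}U+\mathrm{tr}W)
\sum_{i,j}\frac{a_i^2b_j^2}{u_i+w_j}\Big)^{\frac12}.
\end{align}
Hence $1+\Nb\le T(a,b)$ by Eq.~(\ref{eq:dual2}).

Conversely, let $P$ attain the maximum in Eq.~(\ref{eq:T}). By Birkhoff's
theorem, there is a probability distribution $\gamma$ on permutations with
$P_{ij}=\sum_{\pi:\pi(i)=j}\gamma_\pi$. For $\gamma_\pi>0$ and $1\le l\le d$,
let
\begin{equation}
\ket{\mu_{\pi,l}}=\sqrt{\frac{\gamma_\pi}{d}}\sum_{j=1}^d
\frac{\omega^{jl}}{\sqrt{P_{j\pi(j)}}}\,\ket{j,\pi(j)},
\label{eq:POVM}
\end{equation}
where $\omega$ is a primitive $d$th root of unity. The operators
$\ket{\mu_{\pi,l}}\bra{\mu_{\pi,l}}$ add up to the projector onto the span of
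the $\ket{ij}$ with $P_{ij}>0$. Together with the remaining projectors
$\ket{ij}\bra{ij}$ they form a measurement on 23, for which
\begin{align}
1+\Nb&\ge\sum_\pi\gamma_\pi
\Big(\sum_j\frac{a_jb_{\pi(j)}}{\sqrt{P_{j\pi(j)}}}\Big)^2
\label{eq:value}\\
&\ge\Big(\sum_\pi\gamma_\pi\sum_j
\frac{a_jb_{\pi(j)}}{\sqrt{P_{j\pi(j)}}}\Big)^2=T(a,b).\nonumber
\end{align}
This solves the problem for pure links.

\begin{Thm}\label{Thm:pure}
For pure links with Schmidt vectors $a$ and $b$, the maximum of $\Nb$ over
all LOCC protocols, and over all separable protocols, is $T(a,b)-1$. It is
attained by a single measurement of the supplier.
\end{Thm}

\begin{Rmk}
The largest squared overlap of a two-qudit vector $X$ with a maximally
entangled state is $\|X\|_1^2/d$. Thus $T(a,b)/d$ is also the optimal
fidelity with which the two links can produce $\Phi_d$.
\end{Rmk}

\begin{Rmk}
If we instead take $P_{ij}=1/d$ and uniform $\gamma$ in Eq.~(\ref{eq:POVM}),
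then~(\ref{eq:value}) is an equality, and expanding the square gives
$\Nb=xy/(d-1)$. For pure links the right-hand side of Eq.~(\ref{eq:LKS}) is
therefore a {\em lower} bound on the optimum in every dimension. This was
shown in Ref.~\cite{KL} for $d\le3$, and for larger $d$ when $a=b$ or one
link is maximally entangled.
\end{Rmk}

Next we ask which Schmidt vector with a given CREN is best. For an integer
$k\ge1$ and $0\le\epsilon\le1$, the vector
\begin{equation}
(\underbrace{1,\ldots,1}_{k},\epsilon,0,\ldots,0)\big/\sqrt{k+\epsilon^2}
\label{eq:astar}
\end{equation}
has CREN $k-1+f_k(\epsilon)$, where
\begin{equation}
f_k(\epsilon)=\frac{\epsilon\,(2k-(k-1)\epsilon)}{k+\epsilon^2}
\end{equation}
increases from $0$ to $1$. Given $a$, let $a^*$ be the vector of this form
with the same CREN. We pad all vectors to a common length of at least $k+1$.

Fix $b$ and $w$, and define
\begin{align}
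m_r(u)&=\sum_j\frac{b_j^2}{(u+w_j)^r},\nonumber\\
h(t)&=\min_{u\ge0}\big(u+t^2m_1(u)\big).
\end{align}
Minimizing over the $u_i$ first in Eq.~(\ref{eq:dual1}) gives
\begin{equation}
2\sqrt{T(a,b)}=\inf_w\Big(\sum_jw_j+\sum_ih(a_i)\Big).
\label{eq:dual3}
\end{equation}

We claim that $h'$ is concave on $[0,\infty)$. For
$t\le t_0:=m_2(0)^{-1/2}$, the minimizer is $u=0$ and $h(t)=t^2m_1(0)$. For
$t>t_0$, it is the solution $u(t)$ of $t^2m_2(u)=1$. Since
$m_r'=-rm_{r+1}$, this solution has $u'=m_2/(tm_3)>0$. In both ranges
$h'=2tm_1$, so $h'$ is continuous. For $t>t_0$ we find
\begin{equation}
h''=2\Big(m_1-\frac{m_2^2}{m_3}\Big),\quad
h'''=6u'm_2\,\frac{m_3^2-m_2m_4}{m_3^2},
\end{equation}
and $h'''\le0$ by the Cauchy-Schwarz inequality. Thus $h''$ is constant up to
$t_0$, jumps down at $t_0$, and does not increase afterwards, which proves
the claim.

We compare $a$ with $a^*$ by counting sign changes, following the method of
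Karlin and Novikoff~\cite{KN}. Order $a$ decreasingly, and for $t\ge0$ let
\begin{equation}
\Delta(t)=\#\{i:a_i^*>t\}-\#\{i:a_i>t\}.
\end{equation}
The two vectors have the same sum and the same sum of squares, so
$\int\Delta\,dt=\int t\Delta\,dt=0$. Put $t_2=a_1^*$ and
$t_1=\min\{a_{k+1},t_2\}$. For $t<t_1$, at least $k+1$ entries of $a$ exceed
$t$, so $\Delta\le0$. For $t_1<t<t_2$, at most $k$ entries of $a$ and at
least $k$ entries of $a^*$ exceed $t$, so $\Delta\ge0$. For $t>t_2$, again
$\Delta\le0$.

If $t_1=t_2$, then $\Delta=0$ almost everywhere and $a=a^*$. Otherwise, let
$\ell$ be the affine function that agrees with $h'$ at $t_1$ and $t_2$. By
concavity, $h'-\ell$ has the same sign pattern as $\Delta$, and therefore
\begin{equation}
\sum_ih(a_i^*)-\sum_ih(a_i)=\int_0^\infty(h'-\ell)\,\Delta\,dt\ge0 .
\end{equation}
This holds for every $w$, and $a^*$ does not depend on $w$. From
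Eq.~(\ref{eq:dual3}) and the symmetry of $T$, we arrive at the next lemma.

\begin{Lem}\label{Lem:extremal}
For all Schmidt vectors $a$ and $b$,
\begin{equation}
T(a,b)\le T(a^*,b)\le T(a^*,b^*).
\end{equation}
\end{Lem}

We can now show that
\begin{equation}
T(a,b)\le1+x\star y .
\label{eq:purebound}
\end{equation}
Taking $u=0$ and $w\to b$ in Eq.~(\ref{eq:dual2}) gives $T\le1+y$, and by
symmetry $T\le1+x$. This proves Eq.~(\ref{eq:purebound}) unless $x$ and $y$
lie in the same open interval $(k-1,k)$. In that case $a^*$ and $b^*$ have
the form~(\ref{eq:astar}) with the same $k$ and with parameters
$\epsilon,\eta\in(0,1)$. Write $p=\epsilon\eta$, $q=\epsilon+\eta$, and
\begin{equation}
D=(k+\epsilon^2)(k+\eta^2)=k^2+k(q^2-2p)+p^2 .
\end{equation}
In Eq.~(\ref{eq:dual2}) with $d=k+1$, choose, for $i,j\le k$,
\begin{align}
u_i&=\eta(1-\epsilon^2)/q, & u_{k+1}&=0,\nonumber\\
w_j&=\epsilon(1+p)/q, & w_{k+1}&=p .
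\end{align}
Then $u_i+w_j=1$ and $u_i+w_{k+1}=\eta(1+p)/q$, so that
\begin{equation}
D\,T(a^*,b^*)\le(k+p)\Big(k^2+p+\frac{kq^2}{1+p}\Big).
\label{eq:cert}
\end{equation}
On the other hand, $1+x\star y=k+f_k(\epsilon)f_k(\eta)$, which gives
\begin{align}
D(1+x\star y)={}&kD+4k^2p-2k(k-1)pq\nonumber\\
&+(k-1)^2p^2 .
\label{eq:target}
\end{align}
Subtracting the right-hand side of Eq.~(\ref{eq:cert}) from that of
Eq.~(\ref{eq:target}) leaves
\begin{align}
&k(k-1)p\Big(\frac{q^2}{1+p}+1-2q+p\Big)\nonumber\\
&\qquad=\frac{k(k-1)p\,(1-\epsilon)^2(1-\eta)^2}{1+p}\ge0 .
\end{align}
With Lemma~\ref{Lem:extremal}, this establishes Eq.~(\ref{eq:purebound}).

For mixed links, take optimal decompositions of $\rho_{12}$ and $\rho_{34}$
into normalized pure states, with weights $p_i$ and $p'_j$ and CREN values
$x_i$ and $y_j$. By the convexity of $\Nb$, Theorem~\ref{Thm:pure},
Eq.~(\ref{eq:purebound}), and the concavity of $\star$ in each variable,
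\begin{equation}
\Nb\le\sum_{i,j}p_ip'_j\,(x_i\star y_j)\le x\star y .
\end{equation}

To see that this bound cannot be lowered, write $x=k-1+f$ with $k$ an integer
and $0\le f<1$, and let
\begin{equation}
\tau_x=(1-f)\,\Phi_k\otimes\ket{0}\bra{0}
+f\,\Phi_{k+1}\otimes\ket{1}\bra{1},
\label{eq:tau}
\end{equation}
where the supplier holds the extra bit. This decomposition gives
$\N(\tau_x)\le x$, and equality holds because the bit can be read locally.
Given the links $\tau_x$ and $\tau_y$, the supplier reads both bits and
learns the Schmidt ranks $k'$ and $k''$. The larger maximally entangled state
is converted with certainty into the smaller one~\cite{Nielsen}, and a Bell
measurement then delivers CREN $\min\{k',k''\}-1$. The ranks are independent,
with $\Pr(k'\ge l+2)=[x-l]$ and $\Pr(k''\ge l+2)=[y-l]$. Hence $\Nb=x\star y$
by Eq.~(\ref{eq:starsum}), and our main theorem is proved.

\begin{Thm}\label{Thm:main}
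For arbitrary states $\rho_{12}$ and $\rho_{34}$, every LOCC protocol, and
indeed every separable protocol, satisfies
\begin{equation}
\sum_jQ_j\N(\sigma_{14}^j)\le\N(\rho_{12})\star\N(\rho_{34}).
\label{eq:main}
\end{equation}
For all $x,y\ge0$, there are links with $\N(\rho_{12})=x$ and
$\N(\rho_{34})=y$ for which an LOCC protocol attains equality.
\end{Thm}

\begin{Rmk}
For $x,y\le d-1$, the saturating links~(\ref{eq:tau}) are states on
$d\otimes2d$ systems. As an example, let $d=3$ and $x=y=3/2$. The optimum is
$5/4$, whereas the expressions in Propositions~\ref{Prop:LKS}
and~\ref{Prop:SBCM} are $9/8$ and $3/2$, respectively.
\end{Rmk}

\begin{Rmk}
Two Bell pairs embedded in qudits give $\Nb=x=y=1$, so Eq.~(\ref{eq:LKS})
fails for general links whenever $d\ge3$. For pure links and the Bell
measurement in their Schmidt bases, Eq.~(\ref{eq:LKS}) is an equality when
$d=2,3$, which led to the suggestion that the bound $xy$ of
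Proposition~\ref{Prop:SBCM} could be tightened~\cite{SBCM}. For $d=4$,
however, that measurement already gives $\Nb=xy=1$ when
$a=b=(1,0,1,0)/\sqrt2$.
\end{Rmk}

Inequality~(\ref{eq:LKS}) does hold as soon as one link is isotropic. For
$F\ge1/d$ we have $\rho_F=t\Phi_d+(1-t)\rho_{1/d}$, where $t=\N_c(\rho_F)$
and $\N(\rho_{1/d})=0$. We apply Theorem~\ref{Thm:main} to the two terms,
using $x\star(d-1)=\min\{x,d-1\}$ and $x\star0=0$. The latter identity also
covers $F<1/d$. Convexity of $\Nb$ then gives the following extension of the
main theorem of Ref.~\cite{LKS}.

\begin{Cor}\label{Cor:iso}
If $\rho_{34}$ is a two-qudit isotropic state, then for every state
$\rho_{12}$ and every separable protocol,
\begin{equation}
\Nb\le\frac{y\,\min\{x,d-1\}}{d-1}\le\frac{xy}{d-1}.
\end{equation}
\end{Cor}

Teleportation through $\rho_F$ implements the depolarizing channel $\$_F$ of
fidelity $F$~\cite{HHH}. Thus Corollary~\ref{Cor:iso} also gives
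$\N[(\mathcal{I}\otimes\$_F)(\rho)]\le\N_c(\rho_F)\N(\rho)$ for every $\rho$,
which for isotropic $\rho$ is the dynamical bound of Ref.~\cite{LKS}.

Now consider a chain of $n$ links with CREN values $x_1,\ldots,x_n$. Call a
protocol {\em sequential} if the intermediate stations measure once each, in
an order and manner that may depend on earlier outcomes, and the end parties
act last. Each measurement merges two adjacent links. By
Theorem~\ref{Thm:main} and the associativity, monotonicity and concavity of
$\star$, the $\star$-product of the current links never increases on average.
Hence $\Nb\le x_1\star\cdots\star x_n$.

If some $x_e\le1$, the restriction to sequential protocols can be dropped. In
a separable protocol on pure links, refined as in Eq.~(\ref{eq:Kraus}), each
branch has the form $YAY'$. Here $A=\mathrm{diag}(a)$ is any chosen link, and
$Y$ and $Y'$ do not depend on that link. Let
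$A_{ij}=(\ket i\bra i+\ket j\bra j)/\sqrt2$, which represents a Bell pair.
Since ${\wedge^2}A=\sum_{i<j}2a_ia_j\,{\wedge^2}A_{ij}$, Eq.~(\ref{eq:pure})
gives
\begin{equation}
\N(YAY')\le\sum_{i<j}2a_ia_j\,\N(YA_{ij}Y'),
\end{equation}
and the weights add up to $\N(A)$. We decompose all links optimally into pure
states, and apply this inequality to the components of every link with
$x_e\le1$. Each resulting chain contains a Bell pair, so its output has
Schmidt rank at most two and average CREN at most one. It follows that
$\Nb\le\prod_e\min\{1,x_e\}$, which equals $x_1\star\cdots\star x_n$ in this
case.

Finally, the links $\tau_{x_e}$ deliver
$\sum_l\prod_e[x_e-l]=x_1\star\cdots\star x_n$ by the same LOCC protocol as
before. We collect these facts in a second corollary.

\begin{Cor}\label{Cor:chain}
For a chain of $n$ links, $\Nb\le x_1\star\cdots\star x_n$ holds for every
sequential protocol, and for every separable protocol if $\min_ex_e\le1$. The
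value $x_1\star\cdots\star x_n$ is attained by LOCC on the links
$\tau_{x_1},\ldots,\tau_{x_n}$.
\end{Cor}

Let us turn to entanglement dynamics. A general channel cannot be simulated
by teleportation through its Choi state, so a separate argument is needed.
For a channel $\$$ with input dimension $d$, define an integer $k\ge1$, a
number $g\in[0,1)$, and the quantity $s(\$)$ by
\begin{align}
\nu&:=d\,\N\big[(\mathcal{I}\otimes\$)(\Phi_d)\big]=k(k-1)+2kg,\nonumber\\
s(\$)&:=k-1+g .
\label{eq:s}
\end{align}
Pure-state decompositions of the Choi state correspond to Kraus
representations, so $\$$ has Kraus operators $K_\alpha$ with
$\sum_\alpha\N(K_\alpha)=\nu$.

Take a pure input with Schmidt vector $a$ and CREN $x$, and let
$A=\mathrm{diag}(a)$ in the Schmidt basis of the channel input. The output
has CREN at most $\sum_\alpha\N(K_\alpha A)$. Choose contractions $V_\alpha$
with
$\|{\wedge^2}(K_\alpha A)\|_1=\mathrm{tr}\,V_\alpha({\wedge^2}K_\alpha)({\wedge^2}A)$,
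and define a symmetric matrix $C$ with zero diagonal by
\begin{equation}
C_{ij}=\sum_\alpha
\big|\bra{i\wedge j}V_\alpha({\wedge^2}K_\alpha)\ket{i\wedge j}\big| ,
\end{equation}
where $\ket{i\wedge j}=(\ket{ij}-\ket{ji})/\sqrt2$. Then
\begin{equation}
\sum_\alpha\N(K_\alpha A)\le a^TCa,\quad
C_{ij}\le1,\quad\sum_{i,j}C_{ij}\le\nu .
\label{eq:C}
\end{equation}
The first inequality holds because ${\wedge^2}A$ is diagonal with entries
$a_ia_j$. The second follows from
$C_{ij}\le\sum_\alpha\|K_\alpha\ket i\|\,\|K_\alpha\ket j\|$ and
$\sum_\alpha K_\alpha^\dagger K_\alpha=I$. The third holds because the trace
norm dominates the sum of the moduli of the diagonal entries.

We show that $a^TCa$ is at most each term in
\begin{equation}
x\star s(\$)=\min\{x,\;k-1+g,\;k-1+g(x-k+1)\}.
\label{eq:three}
\end{equation}
The first bound is immediate from $C_{ij}\le1$.

For the second, it suffices to prove
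\begin{equation}
2k\,a^TCa-\sum_{i,j}C_{ij}\le k(k-1)
\label{eq:graph}
\end{equation}
for all symmetric $C$ with zero diagonal and entries in $[0,1]$. By linearity
we may take $C$ to be the adjacency matrix of a graph. Its largest eigenvalue
$\lambda\ge a^TCa$ belongs to a connected component with, say, $v$ vertices
and $e$ edges, and Hong's inequality~\cite{Hong} states that
$2e\ge\lambda^2+v-1$. If $v\ge k+1$, then
$2e\ge\lambda^2+k\ge2k\lambda-k(k-1)$. If $v\le k$, then
$\lambda\le v-1\le k-1$, and
\begin{equation}
2e\ge\lambda^2+\lambda=2k\lambda-k(k-1)+(k-\lambda)(k-1-\lambda).
\end{equation}
In both cases Eq.~(\ref{eq:graph}) follows.

For the third, we optimize over the simplex in the manner of Motzkin and
Straus~\cite{MS}. Put $\theta=k(1-g)>0$. By homogeneity, it suffices to show
that the maximum $\kappa$ of $z^TCz-(\theta-1)\|z\|^2$ over probability
vectors $z$ is at most $g$. Suppose that $\kappa>g$, and let a maximizer $z$
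have support $S$. Stationarity gives
\begin{equation}
(Cz)_i-(\theta-1)z_i=\kappa\qquad(i\in S).
\label{eq:KKT}
\end{equation}
Since $(Cz)_i\le1-z_i$, we get $z_i\le(1-\kappa)/\theta<1/k$, and so
$|S|\ge k+1$. Summing Eq.~(\ref{eq:KKT}) over $S$ then gives
$|S|\kappa+\theta-1\le\nu/k$, that is, $|S|\kappa\le(k+2)g$. Hence $|S|=k+1$.

The numbers $1-C_{ij}$ with $i\ne j$ in $S$ therefore add up to at least
$k(k+1)-\nu=2\theta$. If $z'$ and $z''$ are the two smallest nonzero entries
of $z$, then
\begin{align}
\kappa&=1-\theta\|z\|^2-\sum_{i\ne j}(1-C_{ij})z_iz_j\nonumber\\
&\le1-\theta\big(\|z\|^2+2z'z''\big)\le1-\theta/k=g,
\end{align}
because $\|z\|^2+2z'z''$ is the sum of the squares of $k$ numbers that add up
to one. This contradiction proves the third bound.

Mixed inputs follow from an optimal decomposition, since $\N$ is convex and
$x\star s(\$)$ is concave in $x$. As $s(\$)\le\nu/2$, we have proved the
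dynamical counterpart of Theorem~\ref{Thm:main}.

\begin{Thm}\label{Thm:dyn}
For every channel $\$$ with input dimension $d$ and every bipartite state
$\rho$,
\begin{align}
\N\big[(\mathcal{I}\otimes\$)(\rho)\big]&\le\N(\rho)\star s(\$)
\label{eq:dyn}\\
&\le\frac d2\,\N\big[(\mathcal{I}\otimes\$)(\Phi_d)\big]\,\N(\rho).
\label{eq:dynprod}
\end{align}
\end{Thm}

\begin{Rmk}
For two qubits, both lines reduce to the inequality of Ref.~\cite{KDTKAB}. A
product bound with a dimensional factor is also known for the
higher-dimensional concurrence~\cite{LFWL}.

Let $\$^{(k)}$ have as Kraus operators the projector onto the first $k$
levels and the projectors $\ket i\bra i$ with $i>k$. Then $s(\$^{(k)})=k-1$,
and states supported on those levels saturate Eq.~(\ref{eq:dyn}) for every
value $\N(\rho)\le k-1$. The channel $g\$^{(2)}+(1-g)\$^{(1)}$ has $s=g$ and
multiplies the CREN of $a_1\ket{11}+a_2\ket{22}$ by $g$. Thus
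Eq.~(\ref{eq:dyn}) is also tight for all $\N(\rho),s\in[0,1]$, and the
constant $d/2$ in Eq.~(\ref{eq:dynprod}) is optimal for every $d$. We do not
claim tightness in the remaining cases.
\end{Rmk}

In summary, the optimal bound on RED in terms of CREN is $x\star y$, for
arbitrary links and arbitrary LOCC. It contains the qubit product bound, and
it yields the product bound for isotropic states with one link and the whole
protocol left free. For pure links the optimum is given exactly by a concave
program over doubly stochastic matrices, whose solution also supplies the
measurement. The same operation $\star$ limits the entanglement that survives
a one-sided channel.

Two questions about distribution remain open. The saturating links carry a
classical bit at the supplier, and a smaller bound may hold when both halves
of each link are confined to dimension $d$ and $x$ and $y$ are close to
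$d-1$. We also do not know whether Corollary~\ref{Cor:chain} holds for
many-round protocols on three or more links that all have CREN greater than
one.

\end{document}
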